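\documentclass[11pt,oneside]{amsart}

\title[Conjugacy and unstable structures]{The conjugacy problem for automorphism groups of unstable $\omega$-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{mathpazo,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the conjugacy problem for the automorphism group of every unstable $\omega$-categorical structure is Borel complete, and that the same holds for every countable saturated structure with the independence property. The language may be infinite, and nothing is assumed about amalgamation or algebraic closure. This settles the unstable $\omega$-categorical case of a program of Coskey and Ellis.
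\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of the automorphisms of a countable structure $M$ up to conjugacy. All languages are countable. We are mainly interested in the case when $M$ is \emph{$\omega$-categorical}, meaning that $\Aut(M)$ has finitely many orbits on each $M^n$. This includes every homogeneous structure in a finite relational language. Recall that $M$ is \emph{unstable} if some formula linearly orders an infinite set of tuples in a model of its theory. It has the \emph{independence property} if, in such a model, the instances of some formula cut out every subset of an infinite set of tuples.

We measure the difficulty of classification by Borel reducibility. An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another one $F$ if $E$ is the preimage of $F$ under a Borel map. Conjugacy in $\Aut(M)$ is the isomorphism relation on the structures $(M,\sigma)$. It is called \emph{Borel complete} if every isomorphism relation on countable structures is Borel reducible to it. By \cite{FS}, it is enough to reduce the isomorphism relation on graphs, or on linear orders.

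Borel completeness of conjugacy has been established for the rational order by Foreman \cite{F}, for the atomless Boolean algebra by Camerlo and Gao \cite{CG}, and for the random graph by Coskey, Ellis and Schneider \cite{CES}. Outside the $\omega$-categorical setting, Coskey and Kossak \cite{CK} proved it for countable recursively saturated models of arithmetic. Bilge and Melleray \cite{BM} reduced the isomorphism relation on the substructures of $M$ to conjugacy in $\Aut(M)$ when $M$ has free amalgamation. Coskey and Ellis \cite{CE1,CE2} computed the complexity for all homogeneous graphs and digraphs, working from the classification of these structures. They asked for a model-theoretic explanation of their results, and whether the reduction of Bilge and Melleray always exists. We show that instability by itself forces the maximum complexity.

\begin{thm}\label{thm:main}
If $M$ is an unstable $\omega$-categorical structure, then the conjugacy problem for $\Aut(M)$ is Borel complete.
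\end{thm}

In particular, the second question has a positive answer for these structures. The theorem contains the results of \cite{F,CG,CES} just mentioned and all the unstable cases of \cite{CE1,CE2}. It also applies, for instance, to the countable nondegenerate symplectic, orthogonal and unitary spaces over finite fields.

By a theorem of Simon \cite{Si}, an unstable $\omega$-categorical structure without the independence property interprets an infinite linear order. Structures interpreting such an order are treated in Section~2. The rest of Theorem~\ref{thm:main} follows from the next result.

\begin{thm}\label{thm:ip}
If $M$ is a countable saturated structure with the independence property, then the conjugacy problem for $\Aut(M)$ is Borel complete.
\end{thm}

It is not hard to code a graph into an automorphism of an Ehrenfeucht--Mostowski model. The difficulty is that a conjugacy may send a generator to a term in many generators. In a symplectic space this term may be a linear combination, and one meets the obstacle that was overcome for torsion-free abelian groups by Paolini and Shelah \cite{PS} and by Laskowski and Ulrich \cite{LU}. In general the term involves Skolem functions, which a conjugacy need not respect at all. Our main idea is to build the fixed point set of the automorphism so as to force the terms to behave like algebraic operations, subject to a commutation law.

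In Section~3 we construct an index set, adapting the method of \cite{LU}. The Ehrenfeucht--Mostowski template is built in Section~4, and the reduction is defined in Section~5. Section~6 contains the argument with fixed points. In Section~7 we use universal algebra to recover the graph. In Section~8 we discuss stable structures, which our theorems do not cover.

\section{Structures interpreting a linear order}

If $\Aut(\QQ)$ acts on a set with open stabilizers, then each element $x$ has a least finite \emph{support}, that is, a least finite subset of $\QQ$ whose pointwise stabilizer fixes $x$. We begin with a form of the familiar fact that invariant orders on tuples are lexicographic.

\begin{lem}\label{lem:lex}
Let $\Aut(\QQ)$ act with open stabilizers on a linear order. Let $C$ be the convex hull of the orbit of a non-fixed element $x$. Then there is an equivariant map $f\colon C\to\QQ$, weakly increasing or weakly decreasing, such that $f(y)$ lies in the support of $y$ for all $y\in C$.
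\end{lem}

\begin{proof}
Let $S$ be the support of $x$. Choose disjoint open intervals around its points and identify each interval with $\QQ$. Moving the points within their intervals gives distinct conjugates of $x$, and so gives a linear order on $\QQ^S$. This order is invariant under translations and under positive rescaling of each coordinate, so it is lexicographic up to signs. Let $q\in S$ be its leading coordinate. By symmetry we assume that the sign of $q$ is positive.

Any two placements of $S$ are joined by a finite sequence of small steps along a line segment. Hence $\gamma q<\gamma'q$ implies $\gamma x<\gamma'x$ for all $\gamma,\gamma'\in\Aut(\QQ)$. Put $f(y)=\sup\{\gamma q\mid \gamma x\leq y\}$. This real number is fixed by the stabilizer of $y$, and so it belongs to the support of $y$.
\end{proof}

\begin{thm}\label{thm:order}
If $M$ is $\omega$-categorical and interprets an infinite linear order with parameters, then the isomorphism relation on countable linear orders is Borel reducible to the conjugacy relation on $\Aut(M)$.
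\end{thm}

\begin{proof}
Write $L_c$ for the interpreted order, where $c$ is the parameter. Skolemize $(M^{\mathrm{eq}},c)$ and choose an increasing indiscernible sequence in $L_c$. For a countable linear order $J$, let $M_J\cong M$ be the corresponding Ehrenfeucht--Mostowski model.

Given a countable linear order $L$, put $L'=1+L+1$. Consider the order $1+L'+(L')^*+1$, where $*$ denotes reversal, and give the elements of its four summands the signs $-,+,-,+$. This signed order $W$ is unchanged if we reverse both the order and the signs. Form $J$ by replacing each element of $W$ by a copy of $\ZZ$, and shift each copy in the direction of its sign. The shift induces an automorphism $\sigma$ of $M_J$. The construction is Borel and respects isomorphism, so it remains to recover $L$ from $(M_J,\sigma)$.

Regard $J$ as a subset of $\QQ$. Let $d$ be any $\sigma$-fixed parameter such that $L_d$ is a linear order on which $\sigma$ acts nontrivially; $c$ is one such parameter. The support of $d$ is finite and shift-invariant, hence empty. Thus $\Aut(\QQ)$ acts on $L_d$ as computed in $M_\QQ$. The non-fixed elements are partitioned into intervals $C$ as in Lemma~\ref{lem:lex}.

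Each of the maps $f$ sends $C\cap M_J$ onto $J$ and commutes with $\sigma$. So the orbitals of $\sigma$ in $C\cap M_J$ (the convex hulls of its orbits) are the preimages of the copies of $\ZZ$. Signed by their directions, they form a copy of $W$. Now consider a maximal interval of $L_d$ in $M_J$ on which $\sigma x>x$. By the form of $W$, it either is a single orbital or consists of orbitals of order type $L'$, and the second case occurs. This determines $L'$, and hence $L$.
\end{proof}

\section{A sparse index set}

In this section we construct a group which induces every permutation of a quotient set, but whose permutation modules have many proper submodules. The construction is a variant of the one in \cite{LU}, arranged to work for all fields and all arities at once. We write $k[Y]$ for the free $k$-module on $Y$.

\begin{lem}\label{lem:X}
There are a countable linear order $X$, a group $G\leq\Aut(X)$, and a surjection $p\colon X\to\NN$ with the following properties.
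\begin{itemize}
\item[(a)] $G$ permutes the fibers of $p$, and induces every permutation of $\NN$.
\item[(b)] If $k$ is a field and $x\in k[X^n]$ has at least two nonzero coefficients, then the span of $Gx$ contains no basis vector.
\end{itemize}
\end{lem}

\begin{proof}
We build finite orders $X_m$, together with sets $\mathcal G_m$ of partial isomorphisms of $X_m$ which preserve the kernel of $p$. Each $\mathcal G_m$ contains the identity and is closed under composition, inverse and restriction. Begin with a single point.

At step $m$ we are given $f\in\mathcal G_m$ and an injection $\rho\colon p(X_m)\to\NN$ with $pf=\rho p$ on the domain of $f$. Let $X_{m+1}=X_m\cup jX_m$, where $j$ is an order embedding extending $f$ and $X_m\cap jX_m$ is the range of $f$. Extend $p$ by $pj=\rho p$, and let $\mathcal G_{m+1}$ be generated by $\mathcal G_m$ and $j$. We arrange that every pair $(f,\rho)$ is eventually treated, with $\rho$ suitably extended.

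Let $X=\bigcup X_m$ and $\mathcal G=\bigcup\mathcal G_m$. Let $G$ consist of the permutations of $X$ whose finite restrictions lie in $\mathcal G$. For a permutation $\rho$ of $\NN$, the maps $f\in\mathcal G$ with $pf=\rho p$ form a back-and-forth system. This proves (a).

For (b), let $s$ be the set of entries of the tuples occurring in $x$. Moving $x$ by a member of $\mathcal G$, assume that $s\subset X_{m_0}$ with $m_0$ as small as possible. Then every member of $\mathcal G_{m_0}$ which is defined on $s$ is the identity there. Put $V_{m_0}=kx$ and $V_{m+1}=V_m+jV_m$.

We claim that each member of $\mathcal G_m$ maps into $V_m$ every vector of $V_m$ on which it is defined. This holds for $m_0$. If it holds for $m$, then applying it to $f$ and $f^{-1}$ gives
\[V_{m+1}\cap k[X_m^n]=V_m,\qquad V_{m+1}\cap k[(jX_m)^n]=jV_m.\]
So the claim holds for the generators of $\mathcal G_{m+1}$, and hence for all its members.

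A basis vector in $V_{m+1}$ lies in $X_m^n$ or in $(jX_m)^n$. The same equations therefore show inductively that no $V_m$ contains a basis vector. Since $Gx\subset\bigcup V_m$, we are done.
\end{proof}

We fix $X,G,p$ from now on. By a \emph{$G$-set} we mean a nonempty countable disjoint union of copies of orbits of finite subsets of $X$. This class is closed under finite products and contains the nonempty countable sets with trivial action.

Let $\Omega$ be the disjoint union of a sequence of such orbits in which each orbit occurs infinitely often. Order each orbit lexicographically and place the orbits one after another. Put
\[Q=\Omega\times\QQ,\qquad H=\Aut(Q,<),\]
where $Q$ has the lexicographic order. Then $H\cong\Aut(\QQ)$, and we regard $G$ as a subgroup of $H$. An object on which $H$ acts is \emph{based on} a finite set $R\subset Q$ if it is fixed by the stabilizer of $R$ in $H$.

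\section{The template}

From here through Section~7, $M$ is a countable saturated structure with the independence property. We replace $M$ by $M^{\mathrm{eq}}$, which has the same automorphisms, and work in a large saturated model of its theory. We write $\equiv$ for equality of types.

\subsection{Index graphs}

A set of \emph{colors} $\Sigma$ is a nonempty countable disjoint union of $H$-sets of the form $[Q]^n$. An \emph{index graph} is a bipartite graph with \emph{left} and \emph{right} vertices, in which each side is linearly ordered and each right vertex has a color. In a sum $I+J$, the graph $I$ precedes $J$ on both sides. Edges between the summands will be specified as needed.

Let $U$ be the Fra\"iss\'e limit of the finite index graphs. Let $\GG$ be the Polish group of pairs $(\gamma,\eta)$, where $\eta\in H$ and $\gamma$ is an automorphism of the ordered bipartite graph $U$ which changes colors by $\eta$. This is an extension of $H$ by $\Aut(U)$. Both of these groups are extremely amenable by the Ne\v set\v ril--R\"odl theorem (see \cite{KPT}), and hence so is $\GG$.

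A \emph{template} is a countable algebraically closed set on which $\GG$ acts by elementary maps with open stabilizers. Each element $e$ has a least finite support in $U$ for the action of $\Aut(U)$. Indeed, suppose that $S,S'$ support $e$ and $s\in S\smallsetminus S'$. Call two conjugates of $s$ over $S\smallsetminus\{s\}$ equivalent if they give the same conjugate of $e$. Some distinct conjugates are equivalent, and the stabilizer of $S\smallsetminus\{s\}$ is transitive on unordered pairs of conjugates. So $S\smallsetminus\{s\}$ supports $e$.

For a template $\Phi$ and finite $I\subset U$, let $\Phi(I)$ be the algebraically closed set of elements supported in $I$. Homogeneity and direct limits define $\Phi(I)$ for every countable index graph $I$. An embedding $I\to J$ which changes colors by a given $\eta\in H$ induces an elementary map $\Phi(I)\to\Phi(J)$. The elements of $\Phi(\emptyset)$ are called \emph{constants}. Note that $H$ may move them.

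We will often use \emph{invariant completion}. Suppose that commuting extremely amenable groups act with open stabilizers on a set of variables, and also by elementary maps on a set $D$. Then every consistent invariant partial type over $D$ has an invariant completion, since its completions form a compact space. In particular, we may add a variable for each $1$-type over each finite subset of $D$ and iterate. This extends the actions to a model in which every type over a finite tuple has a realization fixed by the stabilizer of that tuple. It follows that the actions extend to $\acl(D)$. The model is countable if $D$ is, because $M$ is saturated.

The next lemma lets us enlarge a template without adding constants. It is related to the automorphisms of K\"orner \cite{Ko} and Duby \cite{Du} which move all nonalgebraic points. Its proof is an equivariant form of the tree constructions of total Morley sequences in \cite{KR,Ha}.

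\begin{lem}\label{lem:free}
Let $C\subset N$ be templates. There are a template $E\supset C$ and elementary maps $e_q\colon N\to E$ over $C$, indexed by the right vertices of $U$, with $ge_q=e_{gq}g$ for $g\in\GG$, such that every element of $E$ whose support has no right vertex lies in $C$.
\end{lem}

\begin{proof}
We build a long continuous chain of algebraically closed sets $D_\alpha$, starting from $D_0=C$. The set $D_\alpha$ carries commuting actions of $\GG$ and of copies $B_\beta$ of $\Aut(\QQ)$ for $\beta<\alpha$, where each $B_\beta$ fixes $C$ pointwise.

Given $D_\alpha$, use invariant completion to adjoin a copy $N_\alpha$ of $N$ over $C$, on which $\GG$ acts as on $N$ and the $B_\beta$ act trivially. Let $D'=\acl(D_\alpha N_\alpha)$. By Neumann's lemma there are copies $D'_r$ of $D'$ over $C$, for $r\in\QQ$, which are pairwise disjoint outside $C$. By invariant completion we may assume that the old groups act diagonally and a new group $B_\alpha$ permutes the copies. Identify $D'$ with $D'_0$ and let $D_{\alpha+1}=\acl(\bigcup_rD'_r)$.

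The elements of $D'_0\smallsetminus C$ have infinite $B_\alpha$-orbits, while all later $N_\beta$ are fixed by $B_\alpha$. Therefore
\[\acl(N_\beta:\beta\leq\alpha)\cap\acl(N_\beta:\beta>\alpha)=C.\]
By the Erd\H os--Rado theorem there is a $C$-indiscernible sequence $(N_q)$, indexed by the right vertices, whose finite subsequences have the types of finite subsequences of $(N_\alpha)$. Let $\GG$ act on both $N$ and the indices, and extend the action to $E=\acl(\bigcup N_q)$.

Suppose that $e\in\acl(N_q:q\in S)$, with $S$ finite, has no right vertex in its support. Some element of $\Aut(U)$ fixes $e$ and moves $S$ entirely above $S$. Hence $e\in C$.
\end{proof}

Our templates will contain distinguished tuples $a_i$, one for each left vertex $i$, with $ga_i=a_{gi}$. They will also have a designated $H$-invariant set $A$ of tuples of constants. We will maintain the following condition.
\begin{itemize}
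\item[$(\star)$] Every element whose support has no right vertex is algebraic over $A$ and the tuples $a_i$.
\end{itemize}

\subsection{Points and views}

We next introduce a way to compare tuples with separated supports. The letter $S$ now denotes a nonempty countable set.

\begin{defn}
A \emph{point} on $S$ consists of a finite index graph $I$, a finite tuple $z$ from $\Phi(I)$, and a \emph{location} in $S$ for each left vertex of $I$. We denote it simply by $z$.

A \emph{view} $\tau$ on $S$ consists of finite index graphs $J^-,J^+$, a set of edges between them, tuples $t^\pm$ from $\Phi(J^\pm)$, and a \emph{label} for each vertex. The label of a right vertex is a subset of $S$, and that of a left vertex is a set of colors. A \emph{probe} is a view in which $J^+$ and all left labels are empty.

We let $\pair\tau z$ be the type of $(t^-,t^+,z)$ in $\Phi(J^-+I+J^+)$. Here a vertex of $J^\pm$ is joined to those vertices on the opposite side of $I$ whose location or color belongs to its label. A point $z$ is \emph{plain} if $\pair\tau z$ never depends on the left labels of $\tau$.
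\end{defn}

The product $z\otimes z'$ of two points is formed by concatenating the tuples and adding the graphs, with no new edges. The product of two probes is defined in the same way. We write $a_s$ for the point consisting of a single left vertex, with its distinguished tuple, at location $s$. We write $a$ when $S$ is a singleton. The group $H$ acts on points, leaving locations unchanged. If $x$ is based on $R$ and $R'=\eta R$, we write $x^{R'}=\eta x$.

\subsection{The construction}

We build templates $\Phi_m$, with colors $\Sigma_m$ and designated sets $A_m$. To begin, take a single color. Choose a formula $\varphi$ and an indiscernible sequence $(a_i)$, indexed by the left vertices, which witness the independence property. Let $C$ be the algebraic closure of this sequence. By invariant completion, extend $C$ to a template $N$ containing tuples $w_j$, for right vertices $j$, such that $\varphi(a_i,w_j)$ holds exactly when $i$ and $j$ are adjacent. Let $\Phi_0$ be given by Lemma~\ref{lem:free}, and let $A_0=\emptyset$.

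Each later stage is of one of four kinds. In each description, $U$ is the Fra\"iss\'e limit for the new set of colors.

\smallskip
\noindent\emph{Saturation.} Extend $\Phi_m$ to a model $N$ by invariant completion as above, and apply Lemma~\ref{lem:free}. Afterwards, each type over a tuple from $\Phi_m(I)$ has a realization supported on $I$ and any one right vertex.

\smallskip
\noindent\emph{Freezing.} Let $\Sigma_{m+1}=\Sigma_m\times[\QQ]^{<\omega}$, with $H$ acting on the first factor, and identify $c$ with $(c,\emptyset)$. Form $U^*=\QQ+U$, where $\QQ$ consists of left vertices, called \emph{frozen}. A vertex of color $(c,B)$ is recolored $c$ and joined to the frozen vertices in $B$. Let $\Phi_{m+1}=\Phi_m(U^*)$, and designate the tuples $a_i$ for frozen $i$.

\smallskip
\noindent\emph{Emulation.} We are given a view $\tau$ which, apart from its right labels, is based on a finite set $\widetilde R$. Add new colors $(j,\eta\widetilde R)$, for $\eta\in H$ and vertices $j$ of $\tau$. Form $U^*$ from $U$ by making each vertex of color $(j,\eta\widetilde R)$ imitate the vertex $j$ of $\eta\tau$, as follows.
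\begin{itemize}
\item It takes the side and color of that vertex. It is moved before all vertices of $U$ that do not have a new color if $j\in J^-$, and after them if $j\in J^+$. Otherwise the order is retained.
\item If $j$ is a right vertex, it keeps its edges to the left vertices of $U$. If $j$ is a left vertex, it is instead joined to the right vertices of $U$ whose colors are in the label of $j$ in $\eta\tau$.
\item Vertices of colors $(j,R')$ and $(j',R'')$ are joined exactly when $R'=R''$ and $j,j'$ are adjacent.
\end{itemize}
Let $\Phi_{m+1}=\Phi_m(U^*)$. Taking one vertex of each color $(j,\widetilde R)$ and keeping the right labels gives a probe $\tau'$ with no left vertices. It satisfies
\begin{equation}\label{eq:emul}
\pair{\tau'}z=\pair\tau z\quad\text{for all points $z$ of $\Phi_m$.}
\end{equation}

\smallskip
\noindent\emph{Adding a slice.} A \emph{task} is a triple $(x,R,\tau)$, where $x$ is a point on a finite set $K$ which is based on $R$, and $\tau$ is a probe on $[Q]^{|R|}\times K$ with finite labels. We \emph{initiate} the task by emulating $\tau$, with $\widetilde R$ containing all the sets mentioned in its labels. For the colors $c=(j,\eta\widetilde R)$ so introduced, put
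\[\ell(c,R')=\{k\in K\mid(\eta^{-1}R',k)\text{ is in the label of }j\}.\]
Put $\ell(c,R')=\emptyset$ for all other colors, including those introduced later. Separate initiations are regarded as separate tasks.

The \emph{slice} $J$ of the task is a sum of \emph{blocks}, indexed lexicographically by $[Q]^{|R|}\times\QQ$, with no edges between blocks. The block $(R',0)$ is a copy of the graph of $x^{R'}$ and carries the tuple $x^{R'}$. Every other block is a single left vertex and carries its distinguished tuple. In $U+J$, join a right vertex of $U$ of color $c$ to the left vertices of the block $(R',0)$ whose locations lie in $\ell(c,R')$. Add no other edges.

To \emph{attempt} the task at a later stage $m$, let $\Phi_{m+1}$ be the algebraic closure in $\Phi_m(U+J)$ of $\Phi_m(U)$ and the tuples carried by the blocks. Designate these tuples. The attempt \emph{succeeds} if the following two conditions hold, and otherwise we leave $\Phi_m$ and $A_m$ unchanged.
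\begin{itemize}
\item The new template satisfies $(\star)$.
\item $\pair\rho x=\pair\rho a$ for every view $\rho$ of $\Phi_m$ whose labels are all empty.
\end{itemize}

\smallskip
Every stage preserves $(\star)$. For saturation this follows from Lemma~\ref{lem:free}. For freezing and emulation, suppose that $e$ is fixed by the stabilizer in $\Aut(U)$ of finitely many left vertices. Its support in $U^*$ is finite and invariant under that stabilizer. So it contains no vertex coming from the right side of $U$, and we can apply $(\star)$ in $\Phi_m$.

We schedule the stages as follows. Saturation occurs infinitely often. Every view with finite left labels is emulated, and every task is initiated, at arbitrarily late stages. Every initiated task is attempted infinitely often, always immediately after a freezing stage. There are only countably many requirements, since emulation does not depend on the right labels.

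There are natural inclusions $\Phi_m(I)\subset\Phi_{m+1}(I)$. From now on, $\Phi$, $\Sigma$ and $A$ denote the unions over all stages. Thus $\Phi$ satisfies $(\star)$.

The following lemma describes the constants added late in the construction in terms of an earlier template.

\begin{lem}\label{lem:unwind}
Let $y$ be a tuple from $\Phi_n(I)$, with $I$ finite, and let $\bar c$ be a finite sequence from $A$. Assume one of the following.
\begin{itemize}
\item[(i)] $y$ is a plain point.
\item[(ii)] The colors of $I$ were all introduced by initiating one task $(x,R,\tau)$, and $x$ is plain.
\end{itemize}
Then $(y,\bar c)\equiv(y,\bar c')$ for some $\bar c'$ in some $\Phi_n(J^-+I+J^+)$ of the following form. The graphs $J^\pm$ are sums of blocks. The members of $\bar c$ in $A_n$ are unchanged, and the other members of $\bar c'$ are carried by blocks. Every block is an isolated left vertex, except that in case (ii) a block of $J^+$ may be a copy of some $x^{R'}$, joined only to $I$ and according to $\ell$.
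\end{lem}

\begin{proof}
For large $m$ there is such a configuration in $\Phi_m$, with $A_m$ in place of $A_n$ and with no blocks. We descend one stage at a time. Saturation, emulation and failed attempts require no change. At a freezing stage, the newly designated tuples become isolated left vertices at the start of $J^-$.

At a stage adding a slice, the newly designated tuples become blocks at the end of $J^+$. If we are in case (ii) and the slice belongs to the given task, we keep these blocks. They are joined only to $I$, because the colors of $x$ are older than those introduced by the task.

Otherwise, any edges to the new blocks come from right vertices of plain points: from $y$ in case (i), and from the copies of $x^{R'}$ in case (ii). These edges are specified by colors. We delete them one plain point at a time, regarding the rest of the configuration as a view. Each new block is now disconnected from the rest. By the second condition for success, it may be replaced by a single left vertex.
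\end{proof}

\section{The reduction}

In this section we define the reduction, and we show that a conjugacy induces a family of maps on points.

A \emph{pattern} is a $G$-invariant subset $\lambda$ of $(\Sigma\times\Omega)\times\Omega$. For a $G$-map $\pi\colon\Omega\to\Omega$, put $\lambda\pi=\{(\xi,\omega)\mid(\xi,\pi\omega)\in\lambda\}$. Fix a copy of $X^2\times\{0,1\}$ in $\Omega$. For a graph $\Gamma$ on $\NN$, let $\chi_\Gamma(y_1,y_2)$ be $1$ if $p(y_1)$ and $p(y_2)$ are adjacent, and $0$ otherwise. Let $\pi_\Gamma$ send $(y,i)$ to $(y,\chi_\Gamma(y))$ and fix the rest of $\Omega$. We define $\lambda\pi_\Gamma$ by the same formula as above.

A \emph{scheme} is an assignment $\Gamma\mapsto\lambda$ or $\Gamma\mapsto\lambda\pi_\Gamma$, where the pattern $\lambda$ is a finite union of orbits. Choose schemes $\lambda_n$, for $n\in\ZZ$, with the following property. For every $N$ and every finite array of schemes $(\lambda_{ij})_{i\neq j\leq r}$, there are $k_1<\dots<k_r$ with gaps greater than $N$ such that
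\[\lambda_n=\lambda_{ij}\quad\text{whenever}\quad|n-(k_j-k_i)|\leq N.\]
These countably many requirements can be met in turn, using $k_i=2^ik$ with $k$ large.

Let $I_\Gamma$ be the index graph with left vertices $\ZZ\times\Omega$ and right vertices $\ZZ\times(\Sigma\times\Omega)$. Both sides are ordered lexicographically, using an $H$-invariant order on $\Sigma$, and the color of a right vertex is its $\Sigma$-coordinate. We call the $\ZZ$-coordinate of a vertex its \emph{time} and the rest its \emph{address}. A right vertex at time $k$ and a left vertex at time $k'$ are joined if their addresses are related by $\lambda_{k'-k}$, evaluated at $\Gamma$. Let
\[M_\Gamma=\Phi(I_\Gamma),\]
and let $\sigma_\Gamma$ be the automorphism induced by the shift of time. Its fixed points are exactly the constants.

The saturation stages ensure that $M_\Gamma$ is a countable saturated model, so $M_\Gamma\cong M$. Its elements are named by countably many elements of $\Phi$ together with embeddings of their supports into $I_\Gamma$. The type of a tuple of names depends on finitely much of $\Gamma$. A back-and-forth argument with least witnesses therefore transfers $\sigma_\Gamma$ to $M$ in a Borel way.

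An isomorphism $\Gamma\cong\Gamma'$ is induced by some $g\in G$, by Lemma~\ref{lem:X}(a). Then $g$ maps $I_\Gamma$ to $I_{\Gamma'}$, and so conjugates $\sigma_\Gamma$ to $\sigma_{\Gamma'}$. For the converse, fix an isomorphism
\[h\colon(M_\Gamma,\sigma_\Gamma)\to(M_{\Gamma'},\sigma_{\Gamma'}).\]
To prove Theorem~\ref{thm:ip}, we must show that $\Gamma\cong\Gamma'$.

Let $z_1,\dots,z_r$ be tuples in $M_\Gamma$, and let $\lambda=(\lambda_{ij})$ be an array of patterns. Form the sum of copies of their supports. Join right vertices in the $i$th summand to left vertices in the $j$th according to $\lambda_{ij}$. Write $[z_1,\dots,z_r]_\lambda$ for the type of the resulting tuple. Then
\begin{equation}\label{eq:far}
[z_1,\dots,z_r]_\lambda=[hz_1,\dots,hz_r]_\lambda.
\end{equation}
Indeed, only finitely many orbits of pairs of addresses matter. So for suitable $k_i$, the two sides are the types of $(\sigma_\Gamma^{k_i}z_i)_i$ and of its image under $h$. The equation also holds with $\lambda\pi_\Gamma$ on the left and $\lambda\pi_{\Gamma'}$ on the right. When $\lambda$ is a single pattern, $[t,z]_\lambda$ means that $\lambda_{12}=\lambda$ and $\lambda_{21}=\emptyset$.

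Every finite index graph embeds in $I_\Gamma$ with any prescribed $\Omega$-coordinates, by placing its vertices at separate times. So every point on $\Omega$ is realized in $M_\Gamma$, with addresses as locations. Every view with finite labels is realized as well. For this, give its vertices $\Omega$-coordinates in distinct orbits, whose stabilizers fix everything mentioned in the labels, and use the patterns generated by the required edges.

Call two points on $S$ \emph{equivalent} if every probe gives them the same type. Let $F(S)$ be the set of equivalence classes. By \eqref{eq:emul}, equivalent points are given the same type by every view. It follows that plainness and $\otimes$ are well defined on classes. A map $\alpha\colon S\to S'$ acts on locations and induces a map $F(S)\to F(S')$, again denoted $\alpha$. Inclusions induce injections. From now on, equations between points are equations between classes.

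\begin{lem}\label{lem:hat}
The map $h$ induces bijections $h_Y\colon F(Y)\to F(Y)$, for $G$-sets $Y$, which commute with $G$-maps. They commute with $\otimes$ and with passing to subtuples, and they preserve plainness. Moreover $h_\Omega\pi_\Gamma=\pi_{\Gamma'}h_\Omega$.
\end{lem}

\begin{proof}
The class of a tuple $z$ is determined by the types $[t,z]_\lambda$, and it determines them. So \eqref{eq:far} shows that $h$ induces a bijection $h_\Omega$. Relocating $z$ by a $G$-map $\pi$ has the same effect as replacing $\lambda$ by $\lambda\pi$. Hence $h_\Omega$ commutes with $\pi$, and the last assertion follows in the same way.

For a $G$-set $Y\subset\Omega$, the set $F(Y)$ is the equalizer of the maps induced by the two inclusions $\Omega\to\Omega\sqcup_Y\Omega$. To see this, apply the map which is the identity on one copy and a retraction onto $Y$ on the other. Since $\Omega\sqcup_Y\Omega$ embeds in $\Omega$, it follows that $h_\Omega$ restricts to a bijection $h_Y$ of $F(Y)$. Every $G$-set embeds in $\Omega$, and every $G$-map between invariant subsets extends to $\Omega$. Thus the $h_Y$ are well defined and commute with $G$-maps.

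The assertion about subtuples is clear. For suitable $k$, the tuple $(z,\sigma_\Gamma^kz')$ represents $z\otimes z'$ and its image represents $hz\otimes hz'$. Finally, realize a view applied to $hz$ as $[t^-,hz,t^+]_\lambda$, using patterns in which the edges to the right vertices of the middle summand depend only on their colors. This type equals $[h^{-1}t^-,z,h^{-1}t^+]_\lambda$. If $z$ is plain, it is unchanged when those patterns are emptied.
\end{proof}

We now isolate the properties of these maps that we will need.

\begin{defn}\label{defn:lift}
A \emph{lift} with countable index set $L$ is a family of maps $\delta\colon F(S)\to F(L\times S)$, natural in $S$, satisfying the following conditions.
\begin{itemize}
\item It commutes with $\otimes$ and with passing to subtuples, and it preserves plainness.
\item For every probe $\tau$ on $L\times S$ with finite labels there is a probe $\tau^*$ on $S$, mentioning only elements of $S$ mentioned by $\tau$, such that
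\[\pair{\tau\otimes\tau}{\delta z}=\pair{\tau^*\otimes\tau^*}z\quad\text{for all }z\in F(S).\]
\end{itemize}
The lift is \emph{idempotent} if following it by the projection $L\times S\to S$ gives the identity.
\end{defn}

Lifts and idempotent lifts are closed under composition and under conjugation by $H$. An idempotent lift fixes each constant, as one sees by using that constant as a probe.

For an element $y$ of a $G$-set $Y$, define
\[\theta_yz=h_{Y\times S}(\iota_yz),\qquad\text{where }\iota_y(s)=(y,s)\]
and $G$ acts trivially on $S$. This is a lift. Indeed, if $\tau$ is realized by a tuple $t$ and a pattern $\lambda$, then by \eqref{eq:far} we may take for $\tau^*$ the tuple $h^{-1}t$, with the labels which $\lambda$ gives it on $\{y\}\times S$. Let $\theta'_y$ be the lift obtained from $h^{-1}$ in the same way.

When $Y$ is a singleton, we write $u$ for $\theta_y$. Then $\theta'_y=u^{-1}$. In general, $\theta_y$ followed by the projection is $u$. Therefore $\theta_yu^{-1}$ and $u\theta'_y$ are idempotent.

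\section{The role of the fixed points}

In this section we use the fact that $h$ permutes the constants. Call a point \emph{basic} if its class is $\alpha\delta a$ for some idempotent lift $\delta$ and some map $\alpha$ on the index set of $\delta$. Basic points are plain, and their $H$-conjugates are basic. Finitely many basic points $P_1,\dots,P_r$ can be obtained from a single idempotent lift $\delta$: compose the given lifts, and recover each one by a coordinate projection. Consequently, for some map $\beta$,
\begin{equation}\label{eq:basic}
P_1\otimes\dots\otimes P_r=\beta\delta\bar a,\qquad\text{where }\bar a=a_1\otimes\dots\otimes a_r\text{ and }P_j=\beta\delta a_j.
\end{equation}

We first show that the construction has added enough slices.

\begin{lem}\label{lem:succeed}
If $x$ is basic, then every attempt at a task $(x,R,\tau)$ succeeds.
\end{lem}

\begin{proof}
The second condition for success follows from idempotence. To check $(\star)$, let $\Phi_m$ be the template at the time of the attempt. Let $e$ be an element of the proposed new template whose support there has no right vertex. Choose a finite $I\subset U$, a tuple $z$ from $\Phi_m(I)$, and a finite sum of blocks $J$ carrying a tuple $\bar x$, such that $e\in\acl(z,\bar x)$. As an element of $\Phi_m(I+J)$, it is supported on $J$ and the left vertices of $I$.

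The preceding stage was a freezing stage. So we may slide the left vertices of $I$ into the frozen copy of $\QQ$, above the finitely many frozen vertices in use, recoloring the right vertices of $I$ to retain the edges. After this we have $e\in\Phi_m(J)$. It suffices to show that $e$ is algebraic over $A_m$, $\bar x$, and the tuples $a_i$ on some isolated left vertices placed before, between or after the blocks. For we can then slide back, and by density find such vertices among the frozen vertices, in $U$, and in the slice.

Regard $\bar x$ as a product of basic points with disjoint sets of locations, and regard $z$, with its edges to $J$, as a probe. Let $z'$ be a second copy of this probe, and work in $I+I'+J$. Choose an algebraic formula $\psi(v,z,\bar x)$ satisfied by $e$. Let $d$ be the canonical parameter of the finite set defined by $\psi(v,z,\bar x)\wedge\psi(v,z',\bar x)$. This set contains $e$, so $e\in\acl(d)$. Also
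\[d\in\dcl(z,z',\bar x)\cap\acl(z,\bar x)\cap\acl(z',\bar x),\]
and in particular $d\in\Phi_m(J)$.

Write $\bar x=\beta\delta\bar a$ as in \eqref{eq:basic}. Pull back the labels of $z$ along $\beta$, keeping only the finitely many locations used by fixed representatives of the $\delta a_j$. Apply Definition~\ref{defn:lift} with $S=\{1,\dots,r,*\}$, where the location $*$ is in no label. We obtain two copies $t,t'$ of a probe such that
\[(z,z',\bar x^+,\bar c)\equiv(t,t',\bar a^+,\bar c).\]
Here $\bar c$ is any tuple of constants, and $\bar x^+,\bar a^+$ are obtained by inserting factors $a_*$ in any corresponding places.

The element corresponding to $d$ on the right lies in $\acl(t,\bar a)\cap\acl(t',\bar a)$. So it is supported on the vertices of $\bar a$. By $(\star)$ for the final template, it is algebraic over some $\bar a^+$ and some $\bar c$ from $A$. Hence $d\in\acl(\bar x^+,\bar c)$.

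It remains to remove the members of $\bar c$ which are not in $A_m$. The point $\bar x^+$ is plain. So is $(\bar x^+,d)$, because $z,z'$ can be added to any view and $d$ is definable from them and $\bar x$. Lemma~\ref{lem:unwind}(i) now replaces those members of $\bar c$ by tuples on isolated left vertices, as required.
\end{proof}

Next we show that agreement on basic points extends to their algebraic closure.

\begin{lem}\label{lem:acl}
Let $P=P_1\otimes\dots\otimes P_r$ be a product of basic points on $S$, and let $e$ be a finite tuple algebraic over $P$ and the constants. Let $\delta$ be an idempotent lift with index set $L$. If $\alpha,\alpha'\colon L\times S\to S'$ satisfy $\alpha\delta P_j=\alpha'\delta P_j$ for every $j$, then $\alpha\delta(P,e)=\alpha'\delta(P,e)$.
\end{lem}

\begin{proof}
We begin with an observation. Suppose that $\varepsilon$ is a lift, $z'=\beta\varepsilon z$, and $e\in\acl(z')$. Then $(z',e)=\beta\varepsilon(z,e_0)$ for some $e_0\in\acl(z)$. Indeed, list the finitely many $e_i$ with $(z,e_i)\equiv(z',e)$, and lift them together with $z$. Every probe gives $(z',e)$ the same type as one of the points $\beta\varepsilon(z,e_i)$. Since probes can be multiplied, a single $i$ works for all probes.

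Now choose constants $\bar c$ with $e\in\acl(P,\bar c)$. Write $P=\beta\delta_0\bar a$ as in \eqref{eq:basic}, and put $z=(\bar a,\bar c)$. By the observation, $(P,\bar c,e)=\beta\delta_0(z,e_0)$ for some $e_0$. Let $\varepsilon=\delta\delta_0$, and define
\[\gamma(l,l_0,j)=\bigl(j,\alpha(l,\beta(l_0,j))\bigr).\]
Define $\gamma'$ from $\alpha'$ in the same way. Since lifts commute with products, the hypothesis gives $\gamma\varepsilon z=\gamma'\varepsilon z$. By the observation again, $\gamma\varepsilon(z,e_0)=\gamma'\varepsilon(z,e_1)$ for some $e_1$. Projecting to the coordinate $j$ and using idempotence gives $(z,e_0)=(z,e_1)$. Thus $\gamma\varepsilon(z,e_0)=\gamma'\varepsilon(z,e_0)$, and projecting to the other coordinate finishes the proof.
\end{proof}

The following is the central step in the proof of Theorem~\ref{thm:ip}. Roughly, it says that the image of a basic point under $h$ is a function of the $G$-conjugates of that point.

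\begin{prop}\label{prop:key}
Let $x$ be a basic point on a finite set $K$ which is based on $R$, and let $O$ be the $G$-orbit of $R$. Let $\delta$ be an idempotent lift with index set $L$. Suppose that $\alpha_0,\alpha_1\colon L\times O\times K\to S$ satisfy
\[\alpha_0(\cdot,R',\cdot)\,\delta x^{R'}=\alpha_1(\cdot,R',\cdot)\,\delta x^{R'}\quad\text{for all }R'\in O.\]
Then $\alpha_0\delta\theta_Rx=\alpha_1\delta\theta_Rx$.
\end{prop}

\begin{proof}
Fix a probe $\tau$ on $S$. Choose a finite $O_0\subset O$ with $\theta_Rx\in F(O_0\times K)$. Choose a finite $L_0\subset L$ containing all the $L$-coordinates used by representatives of $\delta\theta_Rx$ and of the $\delta x^{R'}$ for $R'\in O_0$.

Let $S_0=(O_0\times K)\cup\{*\}$. Restrict $\alpha_i$ to $L_0\times O_0\times K$, and extend it to $L\times S_0$ by sending everything else to one new location outside the labels of $\tau$. This preserves the hypothesis for $R'\in O_0$ and does not affect the conclusion. Pull back $\tau$ along $\alpha_i$ and apply Definition~\ref{defn:lift}. We obtain probes $\tau_0,\tau_1$ with labels in $O_0\times K$ such that
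\begin{equation}\label{eq:adj}
\pair{\tau_i}z=\pair\tau{\alpha_i\delta z}\quad\text{for all }z\in F(S_0).
\end{equation}
We must show that $\pair{\tau_0}{\theta_Rx}=\pair{\tau_1}{\theta_Rx}$.

Choose a stage at which the task $(x,R,\tau_0\otimes\tau_1)$ is initiated, late enough that a representative of $\theta_Rx$ is already present. Let $\Phi_n$ be the resulting template and let $\ell$ be the function attached to the task. Let $(y_0,y_1)$ be the tuple of the emulating probe, realized in $M_{\Gamma'}$.

We claim that $y_0$ and $y_1$ have the same type over the constants. By $(\star)$, a given finite set of constants is algebraic over some $\bar c$ from $A$ and the tuples $\bar a$ on finitely many isolated left vertices. Apply Lemma~\ref{lem:unwind}(ii) to $(y_0,y_1,\bar a)$, and then apply \eqref{eq:emul}. Up to the order of variables, the type of $(y_0,y_1,\bar a,\bar c)$ is
\[\pair{\tau_0\otimes\tau_1}{(P,\bar c_0)}.\]
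Here $\bar c_0$ is from $A_n$, and $P$ is a product of copies of $a$ and of conjugates $x^{R'}$. A factor $x^{R'}$ with $R'\in O_0$ has its locations in $\{R'\}\times K$, and all other factors are located at $*$. The maps $\alpha_0\delta$ and $\alpha_1\delta$ agree on each factor. By Lemma~\ref{lem:acl} and \eqref{eq:adj}, the tuples of $\tau_0$ and $\tau_1$ have the same type over $\acl(P,\bar c_0)$. Hence $y_0$ and $y_1$ have the same type over $\acl(\bar a,\bar c)$, which proves the claim.

Now embed $O\times K$ in $\Omega$, and realize $\iota_Rx$ by a tuple $\tilde x$ in $M_\Gamma$. Let $\lambda$ be the pattern which relates $(c,\omega)$ to $(R',k)$ exactly when $k\in\ell(c,R')$. By Lemma~\ref{lem:succeed}, a slice for our task is added at some stage after $h^{-1}y_0$ and $h^{-1}y_1$ have appeared. Let $b$ be the tuple of constants carried by its block $(R,0)$. Using \eqref{eq:emul}, then \eqref{eq:far}, and then the definition of a slice, we obtain
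\[\pair{\tau_i}{\theta_Rx}=[y_i,h\tilde x]_\lambda=[h^{-1}y_i,\tilde x]_\lambda=\tp(h^{-1}y_i,b)=\tp(y_i,hb).\]
Since $h$ preserves fixed points, $hb$ is a tuple of constants. By the claim, the last type does not depend on $i$.
\end{proof}

\section{Recovering the graph}

In this section we turn $h$ into an automorphism of free algebras, and from this we extract an isomorphism $\Gamma\cong\Gamma'$.

\subsection{A clone of operations}

Call $z\in F(S)$ \emph{functional} if, for every idempotent lift $\delta$, the class $\alpha\delta z$ depends only on the basic points $d_s=\alpha(\cdot,s)\delta a$, for $s\in S$. We then denote it by $z(d_s:s\in S)$. This value does not depend on $\delta$ either, since two idempotent lifts can both be recovered from their composition. The point $a$ is functional, and relocations and $H$-conjugates of functional points are functional.

\begin{lem}\label{lem:functional}
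The lifts $\theta_y$ and $\theta'_y$ send functional points to functional points.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $\theta_y$. Choose a singleton $R\subset Q$ with the same stabilizer in $G$ as $y$. Proposition~\ref{prop:key} with $x=a$ says that $\theta_ya$ is functional.

Let $z\in F(S)$ be functional, and let $\delta$ be idempotent with index set $L$. Suppose that $\alpha,\alpha'$ are maps on $L\times Y\times S$ which agree on $\delta a$ at each element of $Y\times S$. Then they agree on $\delta\theta_ya$ at each $s\in S$. By naturality they agree on $u^{-1}\delta\theta_ya$ at each $s$. The lift $u^{-1}\delta\theta_y$ is idempotent, so they agree on $u^{-1}\delta\theta_yz$. Applying $u$ shows that they agree on $\delta\theta_yz$.
\end{proof}

Let $\CC(S)$ consist of the classes $\alpha\delta a\in F(S)$, where $\delta$ is an idempotent lift which preserves functional points. These classes are functional. So each $t\in\CC(\{1,\dots,n\})$ defines an $n$-ary operation on every $\CC(S)$. The points $a_i$ act as projections, and substitution is associative because it is computed by composing lifts. Thus $\CC$ is a clone, and $\CC(S)$ is the free algebra on the generators $a_s$ in the associated variety. By an \emph{algebra} we mean a member of this variety.

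Every operation is idempotent, that is, $t(d,\dots,d)=d$. The group $H$ acts on $\CC$ by automorphisms. We say that an operation is based on $R$ if it has a representative based on $R$. Finally, $a_0\neq a_1$ in $\CC(\NN)$, because these points are distinguished by a probe consisting of a copy of $w_j$. This is the only use of the independence property.

For $y$ in a $G$-set $Y$, put
\[v_y=\theta_yu^{-1}a\in\CC(Y).\]
We regard $v_y$ as an operation whose variables are indexed by $Y$, and which involves finitely many of them.

\begin{lem}\label{lem:ops}
The operations $v_y$ have the following properties.
\begin{itemize}
\item[(a)] We have $\pi v_y=v_{\pi y}$ for every $G$-map $\pi$, and $v_y$ depends only on variables in $Gy$. For $y\in X^2$, it depends only on variables $y'$ with $\chi_{\Gamma'}(y')=\chi_\Gamma(y)$.
\item[(b)] The assignment $a_y\mapsto v_y$ extends to an automorphism $\Psi_Y$ of $\CC(Y)$. Hence for every algebra $D$, the map $c\mapsto(v_y(c))_{y\in Y}$ is a bijection of $D^Y$.
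\item[(c)] Let $v=v_y$ have variables $g_1y,\dots,g_my$. Let $t$ be an $n$-ary operation based on a set $R$ with the same stabilizer in $G$ as $y$. For every $m\times n$ matrix $(d_{ji})$ in an algebra, with $e_i=v(d_{1i},\dots,d_{mi})$, we have
\[v\bigl((g_jt)(d_{j1},\dots,d_{jn}):j\leq m\bigr)=v\bigl((g_jt)(e_1,\dots,e_n):j\leq m\bigr).\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\Psi_Y=h_Yu^{-1}$ on $F(Y)$, where $u^{-1}$ treats $Y$ as a set with trivial action. Then $\Psi_Ya_y=v_y$, and the maps $\Psi_Y$ commute with $G$-maps. This gives the first sentence of (a). For the second, identify $X^2$ with $X^2\times\{i\}\subset\Omega$, where $i=\chi_\Gamma(y)$. Then $\pi_\Gamma$ fixes $u^{-1}a_y$, so $v_y=\pi_{\Gamma'}v_y$ by Lemma~\ref{lem:hat}. The variables $y'$ with $\chi_{\Gamma'}(y')\neq i$ do not occur on the right of this identity.

For (b), let $\bar y\in Y^n$ and let $\mathrm{ev}\colon Y^n\times\{1,\dots,n\}\to Y$ be evaluation. For an $n$-ary operation $t$,
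\[\Psi_Y\bigl(t(a_{y_1},\dots,a_{y_n})\bigr)=\mathrm{ev}\,\theta_{\bar y}u^{-1}t=t(v_{y_1},\dots,v_{y_n}).\]
The second equality is the definition of substitution, using the lift $\theta_{\bar y}u^{-1}$. So $\Psi_Y$ restricts to an endomorphism of $\CC(Y)$. So does its inverse, by the same computation with $u\theta'_{\bar y}$.

For (c), identify $Gy$ with the orbit of $R$, and work in the free algebra $\CC(\NN)$. Complete the matrix by constant rows $a_0$ on the rest of the orbit. Since $\theta_yt=(\theta_yu^{-1})(ut)$ and $ut$ is functional,
\[(\theta_yt)(d_{ji})=(ut)(e_1,\dots,e_n).\]
Replace every entry of the $j$th row by $d'_j=(g_jt)(d_{j1},\dots,d_{jn})$. This does not change the value of $g_jt$ on that row. By Proposition~\ref{prop:key}, it does not change the value of $\theta_yt$. Therefore
\[(ut)(e_1,\dots,e_n)=(ua)\bigl(v(d'_1,\dots,d'_m)\bigr).\]

The map $d\mapsto(ua)(d)$ is injective. Indeed, suppose that $\alpha\delta ua=\alpha'\delta ua$. Then $\alpha,\alpha'$ agree on the image of $a$ under the idempotent lift $u^{-1}\delta u$. So they agree on the image of the functional point $u^{-1}a$, which gives $\alpha\delta a=\alpha'\delta a$.

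It follows that $v(d'_1,\dots,d'_m)$ depends only on $e_1,\dots,e_n$. Comparing with the matrix all of whose rows are $(e_1,\dots,e_n)$ gives (c).
\end{proof}

In particular, an operation $t$ based on a set of $G$-fixed points of $Q$ commutes with every $v_y$. To see this, add to the set one point with the same stabilizer as $y$, and apply (c) with $g_jt=t$.

\subsection{Product kernels}

Say that $v_y$ has a \emph{product kernel} in an algebra $D$ if there are equivalence relations $\kappa(y,y')$ on $D$, for $y'\in Y$, such that
\[v_y(c)=v_y(c')\iff(c(y'),c'(y'))\in\kappa(y,y')\text{ for all }y'.\]
We use the following theorem of Kearnes and Szendrei \cite{KS}; see also Lipparini \cite{Li}. Suppose that a finite system of identities for idempotent operations cannot be satisfied by terms in any nontrivial variety of modules. Then every algebra satisfying the system is \emph{congruence meet-semidistributive}. In particular, its congruences satisfy
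\begin{equation}\label{eq:sd}
\zeta\wedge\alpha=\zeta\wedge\beta=0\implies\zeta\wedge(\alpha\vee\beta)=0.
\end{equation}

\begin{prop}\label{prop:product}
There is an algebra $D$ with at least two elements in which $v_y$ has a product kernel for every $n$ and every $y\in X^n$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the universal unital ring over which $\CC$ acts linearly. It has generators $t_1,\dots,t_n$ for each $n$-ary operation $t$. Its relations say that the operations $\sum t_id_i$ on left modules satisfy the identities of $\CC$. In particular $\sum t_i=1$. The group $H$ acts on $\Lambda$. Here we call an element based on $R$ only if it lies in the subring generated by the coefficients of operations based on $R$. Let $\mathfrak a$ be the two-sided ideal generated by all $b-\eta b$, for $b\in\Lambda$ and $\eta\in H$.

\smallskip
Case 1: $\Lambda=0$. Finitely many identities, in finitely many operations, already force $1=0$. Conjugating by $H$, assume that these operations are based on $G$-fixed points. Let $D=\CC(\NN)$ and $Y=X^n$, and consider $D^Y$ with just these operations. Its congruences satisfy \eqref{eq:sd}, and they include the kernel of each $v_y$. We use a refinement argument of the kind familiar from the theory of direct products \cite{CJT}.

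Fix $y,y'\in Y$. Let $\alpha$ be equality in the coordinate $y'$, and $\alpha'$ equality in all other coordinates. Let $\beta$ be the kernel of $v_y$, and $\beta'$ the intersection of the kernels of the other $v_z$. Put $\gamma=\alpha'\wedge(\alpha\vee\beta)$. By Lemma~\ref{lem:ops}(b), $\beta\wedge\beta'=0$. Applying \eqref{eq:sd} with $\zeta=\alpha'\wedge\beta'$ gives $\gamma\wedge\beta'=0$. Applying it again gives $(\beta\vee\gamma)\wedge\beta'=0$.

If $c\mathrel\gamma c'$, then by Lemma~\ref{lem:ops}(b) there is $c''$ with $c\mathrel\beta c''\mathrel{\beta'}c'$. It follows that $c''=c'$. Thus $\gamma\leq\beta$. Let $\kappa(y,y')$ be the equivalence relation induced by $\alpha\vee\beta$ on the coordinate $y'$. Tuples related by $\beta$ are related by $\kappa(y,y')$ in that coordinate. Conversely, $\gamma\leq\beta$ says that changing that coordinate within its class does not change $v_y$. Since $v_y$ has finitely many variables, it has a product kernel.

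\smallskip
In the remaining cases write $v_y=\sum_jr_jd_j$ on modules, where $d_j$ is the variable indexed by $g_jy$ and the $g_jy$ are distinct. Let $R$ have the same stabilizer as $y$. For $b$ based on $R$ we have
\begin{equation}\label{eq:ring}
r_j(g_jb)=\sum_lr_l(g_lb)r_j.
\end{equation}
For coefficients of operations, this follows by comparing coefficients in Lemma~\ref{lem:ops}(c). It extends to sums and products, because it is equivalent to the existence of some $b'$ with $r_j(g_jb)=b'r_j$ for all $j$. In particular, elements based on $G$-fixed points commute with every $r_j$.

\smallskip
Case 2: $\Lambda\neq0$ and $\mathfrak a=\Lambda$. We claim that $r_ir_j=0$ for $i\neq j$. Let $Q'$ be an open final segment of $Q$ above a set on which $v_y$ is based. Automorphisms of $Q'$, extended by the identity, fix every $r_j$. They can move any finite subset of $Q'$ to a set of $G$-fixed points. So every element based in $Q'$ commutes with every $r_j$.

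Let $b$ be based on $R\subset Q'$, and single out a point $q\in R$. After conjugating within $Q'$, we may assume that the other points of $R$ are $G$-fixed, and that $q$ has the same stabilizer as $y$ and has its whole orbit in $Q'$. Write $b(q')$ for the conjugate obtained by moving $q$ to a point $q'$ in the same gap of $R\smallsetminus\{q\}$. With $q_l=g_lq$, equation \eqref{eq:ring} becomes
\[b(q_j)r_j=\sum_lb(q_l)r_lr_j.\]
Move $q_i$ slightly in either direction, fixing the other points involved, and subtract the two equations. This gives $(b(q_i)-b(q_i'))r_ir_j=0$. Conjugating back, we see that $(b-b')r_ir_j=0$ whenever $b$ is based in $Q'$ and $b'$ is obtained by moving one point of its base within $Q'$.

Any two finite subsets of $Q$ of the same size are connected by such moves of single points. So $1\in\mathfrak a$ is a finite sum of terms $c(b-b')c'$ with $b,b'$ related by one move. Conjugate this equation so that all its ingredients are based in $Q'$, and multiply by $r_ir_j$. The claim follows.

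The $r_j$ are thus orthogonal idempotents. So $\sum r_jd_j=0$ if and only if every $r_jd_j=0$, and we may take $D=\Lambda$.

\smallskip
Case 3: $\mathfrak a\neq\Lambda$. Let $D$ be a simple quotient ring of $\Lambda/\mathfrak a$. Its center $k$ is a field. Modulo $\mathfrak a$, every element equals one based on $G$-fixed points. So the coefficients $r_j$ of every $v_y$ map into $k$. The automorphisms $\Psi_Y$ induce $D$-linear automorphisms $\Psi$ of the modules $D[Y]$, and these commute with $G$-maps.

Let $y\in X^n$ and put $x=\Psi y=\sum r_jy_j\in k[X^n]$. Let $Z$ be the orbit of $o=(y_1,\dots,y_m)$, with coordinate maps $\pi_j\colon Z\to X^n$. Since the $r_j$ are central, $B=\sum r_j\pi_j$ is a $D$-linear map commuting with $\Psi$. Hence
\[y=\Psi^{-1}Bo=B\Psi^{-1}o.\]
So $y$ lies in the $D$-span of $Gx$. Applying a $k$-linear projection $D\to k$ shows that it lies in the $k$-span. By Lemma~\ref{lem:X}(b), $x$ has only one nonzero coefficient. Thus $v_y$ is a projection on $D$, and so has a product kernel.
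\end{proof}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
It remains to show that $\Gamma\cong\Gamma'$. Fix $D$ as in Proposition~\ref{prop:product}. Say that $y,y'\in X^n$ are \emph{linked} if $\kappa(y,y')\neq D^2$. The empty tuple is linked to itself. For a map $\pi$ selecting some of the coordinates, Lemma~\ref{lem:ops}(a) gives $v_{\pi y}(c)=v_y(c\circ\pi)$. Hence
\begin{equation}\label{eq:kappa}
\kappa(\pi y,z')=\bigcap_{\pi y'=z'}\kappa(y,y').
\end{equation}
In particular, corresponding subtuples of linked tuples are linked.

We claim that the linked pairs form a back-and-forth system. Let $y,y'\in X^n$ be linked, and let $\pi\colon X^{n+1}\to X^n$ delete the last coordinate. By \eqref{eq:kappa}, every extension of $y$ is linked to some extension of $y'$.

Conversely, let $y'_1$ extend $y'$. Choose $(d_0,d_1)\notin\kappa(y,y')$. By Lemma~\ref{lem:ops}(b), there are $c_0,c_1\in D^{X^n}$ with $v_y(c_i)=d_i$ and with $v_z(c_0)=v_z(c_1)$ for all $z\neq y$. Put $e_i=c_i(y')$. Comparing $c_i$ with the constant tuple $d_i$ shows that $(e_i,d_i)\in\kappa(y,y')$. So $e_0\neq e_1$, while $(e_0,e_1)\in\kappa(z,y')$ for every $z\neq y$.

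By the injectivity in Lemma~\ref{lem:ops}(b), there is $y_1\in X^{n+1}$ with $(e_0,e_1)\notin\kappa(y_1,y'_1)$. Then $(e_0,e_1)\notin\kappa(\pi y_1,y')$ by \eqref{eq:kappa}, and so $\pi y_1=y$. This proves the claim.

By Lemma~\ref{lem:ops}(a), linked tuples lie in the same $G$-orbit, and linked pairs satisfy $\chi_\Gamma(y)=\chi_{\Gamma'}(y')$. The system therefore yields a permutation of $X$ which permutes the fibers of $p$ and carries $\chi_\Gamma$ to $\chi_{\Gamma'}$. It induces an isomorphism $\Gamma\cong\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $\omega$-categorical structure is saturated. So if $M$ has the independence property, then Theorem~\ref{thm:ip} applies. Otherwise $M$ interprets an infinite linear order by \cite{Si}, and Theorem~\ref{thm:order} applies.
\end{proof}

\section{Toward the stable case}

We close by discussing the scope of these results. The saturation of $M$ was needed only to make every $M_\Gamma$ isomorphic to $M$. If one realizes formulas in place of types in Section~4, the same proof applies to any complete countable theory with the independence property. It shows that the class of countable models of the theory with a distinguished automorphism is Borel complete.

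The converse of Theorem~\ref{thm:main} is false. Take an infinite set and attach two further points to each of its unordered pairs. This structure is stable and $\omega$-categorical. The automorphisms which fix the original set pointwise correspond to graphs on it, and two of them are conjugate exactly when the graphs are isomorphic. On the other hand, conjugacy is smooth for a pure set. For an equivalence relation with infinitely many classes, all infinite, it is bireducible with equality of countable sets of reals \cite{CE1}.

We do not know whether the conjugacy problem for every $\omega$-categorical structure is either Borel or Borel complete. By Theorem~\ref{thm:main}, a counterexample would have to be stable. The method of Sections~4--7 gives no information in that case, since without the independence property we have no probe separating $a_0$ from $a_1$.

\end{document}
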